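# The Turán number of the Berge 5-cycle in 3-uniform hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the maximum number of edges in an $n$-vertex 3-uniform hypergraph with no Berge cycle of length five is $(1+o(1))n^{3/2}/(3\sqrt3)$. This replaces the constant $0.254$ of Ergemlidze, Győri and Methuku by the optimal constant $0.19245\ldots$. We also show that every almost extremal hypergraph is either almost linear or close to a construction of Bollobás and Győri.

## 1. Introduction

A *Berge 5-cycle* consists of distinct vertices $v_1,\dots,v_5$ and distinct edges $e_1,\dots,e_5$ with $v_i,v_{i+1}\in e_i$, indices modulo 5. A 3-uniform hypergraph (*3-graph*) without one is *$BC_5$-free*. Let $\mathrm{ex}_3(n,C_5)$ be the maximum number of edges in a $BC_5$-free 3-graph on $n$ vertices.

The *codegree* of a pair is the number of edges containing it. The *shadow* $\partial H$ is the graph of pairs of positive codegree, and $H$ is *linear* if all codegrees are at most 1. Put
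$$\kappa=\frac1{3\sqrt3}=0.19245\ldots$$

### Previous results

Bollobás and Győri [1] proved
$$(\kappa+o(1))n^{3/2}\le \mathrm{ex}_3(n,C_5)\le\sqrt2\,n^{3/2}+4.5n.$$
Their construction is a *doubled $C_4$-free graph*. One takes a $C_4$-free bipartite graph, replaces each vertex $y$ of one class by two vertices $y_1,y_2$, and replaces each edge $xy$ by the triple $xy_1y_2$. The best previous upper bound known to us is $(0.254+o(1))n^{3/2}$, due to Ergemlidze, Győri and Methuku [6].

The constant $\kappa$ was known to be correct in special cases.

* Ergemlidze, Győri and Methuku [5] proved this for linear 3-graphs, using a quite different extremal construction.
* Cui, Győri, Zhang and Zhu [4] recently proved that the maximum number of triangles in a $C_5$-free graph is $(\kappa+o(1))n^{3/2}$, improving the constant $1/(2\sqrt6)$ of Lv, He and Lu [7]. They deduced the same asymptotics for 3-graphs with no Berge cycle of length 3, 4 or 5.

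### New results

We settle the unrestricted problem.

**Theorem 1.1.** $\displaystyle \mathrm{ex}_3(n,C_5)=\Big(\frac1{3\sqrt3}+o(1)\Big)n^{3/2}$.

The triangles of a $C_5$-free graph form a $BC_5$-free 3-graph, so Theorem 1.1 contains the upper bounds just quoted from [4]. We also describe the almost extremal 3-graphs.

**Theorem 1.2.** Let $H$ be a $BC_5$-free 3-graph with $n$ vertices and $(\kappa-o(1))n^{3/2}$ edges. By deleting $o(n^{3/2})$ edges, $H$ can be made either linear or a doubled $C_4$-free graph (ignoring isolated vertices).

Both alternatives occur, by [5] and [1]. The main step is to show that linear and non-linear edges essentially cannot share vertices. To state this precisely we need a definition.

A *book system* is a 3-graph $\mathcal B$ in which every edge has a distinguished pair, its *spine*, subject to the three conditions below. The other two pairs of the edge are its *sides*, and the vertex outside the spine is its *tip*.

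* **(B1)** Every side lies in exactly one edge. In particular, no side is a spine.
* **(B2)** Every triangle of $\partial\mathcal B$ that contains a side is an edge of $\mathcal B$.
* **(B3)** Every 5-cycle of $\partial\mathcal B$ contains both sides of some edge.

By (B1) and (B3), book systems are $BC_5$-free. By (B1), all three properties pass to subhypergraphs.

**Theorem 1.3.** Every $BC_5$-free 3-graph on $n$ vertices can be turned, by deleting $o(n^{3/2})$ edges, into the vertex-disjoint union of a linear 3-graph and a book system.

Sections 2–5 prove Theorem 1.3. Sections 6 and 7 bound the size of a book system, and Section 8 concludes. The theorem of [4] cannot be applied directly to book systems, because spines may form triangles and 4-cycles, which create 5-cycles in the shadow.

### Tools and credit

Besides the construction of [1], we use three known results.

* **Linear case** [5]. A linear $BC_5$-free 3-graph on $n$ vertices has at most $(\kappa+o(1))n^{3/2}$ edges.
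* **Erdős–Gallai theorem.** A graph on $t$ vertices with no path of $k$ edges has at most $(k-1)t/2$ edges.
* **Removal lemma** (see [2]). A graph on $n$ vertices with $o(n^5)$ 5-cycles can be made $C_5$-free by deleting $o(n^2)$ edges.

Counting 5-cycles in sparse graphs by weak regularity is an idea of Conlon, Fox, Sudakov and Zhao [3]. The local arguments of Section 2 are in the spirit of [5, 6].

For book systems we follow the outline of [4]: orient the sides, give one type of 2-path weight $1/2$, pass to a reduced graph with no closed 5-walk, and use a bipartite estimate. Our bipartite estimate is proved differently, by counting paths from both ends of a spine at once. No result of [3] or [4] is assumed.

### Conventions

Asymptotic statements concern sequences of hypergraphs on vertex sets $V$ with $|V|=n\to\infty$. Matrices are indexed by $V\times V$ and padded with zeros when necessary. We write $\|\cdot\|$ for the Euclidean and operator norms and $\|\cdot\|_2$ for the Frobenius norm. We often use
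$$|\operatorname{tr}(M_1M_2M_3)|\le\|M_1\|\,\|M_2\|_2\,\|M_3\|_2 \tag{1}$$
and its cyclic shifts. A nonnegative matrix with row and column sums at most $d$ has operator norm at most $d$.

## 2. Flexible pairs

Let $H$ be $BC_5$-free. An edge is *single* if all its pairs have codegree 1. The single edges form a linear 3-graph.

An ordered pair $(w,u)$ is *flexible* if there are $z,z'$, with $w,u,z,z'$ distinct, such that $wuz\in H$ and at least one of $wzz'$, $uzz'$ is in $H$. Fix one such *witness* $(z,z')$ for each flexible pair. The two pairs of the path $w,z,u$ can then be assigned distinct edges, namely $wuz$ and an edge containing $zz'$. Let $\varphi(w)$ be the number of $u$ for which $(w,u)$ is flexible.

**Lemma 2.1.** Every vertex $w$ lies in at most $3\varphi(w)$ non-single edges.

*Proof.* The link $\{uz:wuz\in H\}$ contains no path $v_0\dots v_5$, since $w,v_1,\dots,v_4$ would be a Berge 5-cycle. By the Erdős–Gallai theorem, at most $2\varphi(w)$ edges $wuz$ have both $(w,u)$ and $(w,z)$ flexible.

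In any other non-single edge $wuz$, exactly one of these pairs is flexible, say $(w,u)$. Then $wu$ has codegree 1, as otherwise $(w,z)$ would be flexible. So $u$ determines the edge. ∎

Let $L\subseteq H$ be linear, and partition $V$ into five colour classes $U,W,B,C,Z$. We use the following notation.

* $A$ is the bipartite graph of the pairs $uw$ with $u\in U$ and $w\in W$ such that $(w,u)$ is flexible and both vertices of its witness lie in $Z$.
* $L^*$ is any family of edges of $L$ of the form $e=\{w_e,b_e,c_e\}$ with $w_e\in W$, $b_e\in B$, $c_e\in C$.
* A *hinge* is an ordered pair $(e,e')$ of distinct edges of $L^*$ with $c_e=c_{e'}$. It is *rich* if $b_e$ and $b_{e'}$ have at least three common $\partial L^*$-neighbours in $C$, and *poor* otherwise.

**Lemma 2.2.**

(a) In the graph $A\cup\partial L^*$, any distinct $u\in U$ and $v\in U\cup B\cup C$ have at most one common neighbour in $W$.

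(b) At most two poor hinges have a given value of $(b_e,b_{e'})$. At most one rich hinge has a given value of $(b_e,w_{e'})$. The same holds with the roles of $W$ and $B$ interchanged throughout.

(c) $\partial L^*$ has at most $5|L^*|$ triangles.

*Proof.* (a) Suppose $u,w,v,w'$ is a 4-cycle with $w,w'\in W$. Assign to each of its pairs in $A$ the edge formed with the first vertex of the witness. Assign to each of its pairs in $\partial L^*$ the edge of $L^*$ containing it. These four edges are distinct, and each has at most one vertex in $Z$. Replacing $wu$ by the path $w,z,u$ uses one more edge, which has two vertices in $Z$. This gives a Berge 5-cycle.

(b) By linearity, a hinge is determined by $b_e,b_{e'},c_e$. This proves the first claim.

Suppose $(e_1,e_1')$ and $(e_2,e_2')$ are different rich hinges with the same value $(b,w')$. Their vertices $c_1,c_2$ in $C$ differ, by linearity. Put $b'=b_{e_1'}\ne b$, and choose a common neighbour $c\in C\setminus\{c_1,c_2\}$ of $b$ and $b'$. Then $b,c_2,w',b',c$ is a Berge 5-cycle. Its edges are $e_2,e_2',e_1'$ and the edges of $L^*$ containing $b'c$ and $cb$. The argument applies equally with $W$ and $B$ interchanged.

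(c) Let $w\in W$ have degree $d$ in $L^*$. Its $2d$ neighbours are matched by the edges through $w$. Remove this matching from the subgraph of $\partial L^*$ that they induce.

If the remaining graph had a subgraph of minimum degree at least 3, it would contain a path $b,c,b',c'$ with $c'$ not matched to $b$. Then $w,b,c,b',c'$ would be a Berge 5-cycle. So the remaining graph has at most $4d$ edges, and $w$ lies in at most $5d$ triangles. ∎

**Lemma 2.3.** Every set $T\subseteq V$ meets $O(n\sqrt{|T|})$ edges of $H$, with an absolute implied constant.

*Proof.* Assume $T\ne\emptyset$, and colour the vertices independently and uniformly at random. We use the fact that $n$ nonnegative integers with $\sum d_i(d_i-1)\le s$ satisfy $\sum d_i\le n+\sqrt{ns}$.

By Lemma 2.2(a), $A$ is $C_4$-free, so it has at most $n+|T|\sqrt n$ edges between $U$ and $W\cap T$. The expected number of these edges is $5^{-4}\sum_{w\in T}\varphi(w)$. Lemma 2.1 now gives the bound for non-single edges.

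Let $L$ consist of the single edges, and let $L^*$ consist of all those coloured $W,B,C$ with $w_e\in T$. By Lemma 2.2(b), with $W$ and $B$ interchanged, there are at most $2|T|^2+|T|n\le3|T|n$ hinges. Hence $|L^*|\le n+n\sqrt{3|T|}$. Each single edge meeting $T$ belongs to $L^*$ with probability at least $5^{-3}$, which gives the bound for single edges. ∎

In particular $|H|=O(n^{3/2})$, so only $O(n/\Delta)$ vertices have degree above $\Delta\sqrt n$. They meet $O(n^{3/2}/\sqrt\Delta)$ edges. Therefore, **whenever a loss of $o(n^{3/2})$ edges is allowed, we may assume that the maximum degree is $O(\sqrt n)$**: we prove the statement for each fixed large $\Delta$, and then let $\Delta\to\infty$ slowly.

## 3. A partition lemma

The *projection* of a partition of $V$ is the matrix $E$ that averages a vector over each part. It is a nonnegative orthogonal projection with row and column sums 1.

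**Lemma 3.1.** Let $D$ be a nonnegative matrix such that $F=D+D^{\mathsf T}$ has row sums $O(\sqrt n)$. Suppose $F^2=N+N'$, where the entries of $N$ lie in $[0,2]$, and $N'$ is symmetric and nonnegative with row sums $O(\sqrt n)$. Then there is a partition into at most $\log n$ parts, each of size $o(n)$, whose projection satisfies
$$\|EF\|_2=O(\sqrt n),\qquad \|(I-E)F\|=o(\sqrt n),\qquad \|ED(I-E)\|_2=o(\sqrt n).$$

*Proof.* Every nonempty $T\subseteq V$ satisfies
$$\|F\mathbf 1_T\|^2/|T|\le2|T|+O(\sqrt n). \tag{2}$$
So, for large $n$, every partition into at most $\log n$ parts has $\|EF\|_2^2\le3n$. Its *energy* $\|FE\|_2^2+\|DE\|_2^2$ is therefore at most $6n$. Passing to a refinement with projection $E'$ increases the energy by $\|F(E'-E)\|_2^2+\|D(E'-E)\|_2^2$.

Fix $\gamma>0$ and start with $\lceil1/\gamma\rceil$ nearly equal parts. Given a partition with $k$ parts, we refine it in either of two cases.

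*Case 1: some $S\subseteq V$ has $\|F(I-E)\mathbf 1_S\|^2>\gamma n^2$.* Refine by $S$. Since $(I-E)\mathbf 1_S=(E'-E)\mathbf 1_S$, the energy increases by more than $\gamma n$.

*Case 2: $\|ED(I-E)\|_2^2>2\gamma n$.* For each part $T$, the vector $d_T=D^{\mathsf T}\mathbf 1_T$ has entries $O(\sqrt n)$. Refine into boundedly many parts, on each of which every $d_T$ varies by at most $\gamma\sqrt n/(2k)$. Then
$$\|ED(I-E')\|_2^2=\sum_T\frac{\|(I-E')d_T\|^2}{|T|}\le\gamma n.$$
Indeed, each term is at most $\gamma n/k$. This follows from (2) if $|T|\le\gamma n/(3k)$, and from the choice of refinement otherwise. Hence $\|ED(E'-E)\|_2^2>\gamma n$, and again the energy increases by more than $\gamma n$.

The process stops within $6/\gamma$ steps, with a number of parts bounded independently of $n$. Put $M=F(I-E)$. By convexity, $\|Mf\|^2\le\gamma n^2$ for all $f\in[0,1]^V$. Applying this to the columns of $N/2$ gives
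$$\|M\|^3=\|MM^{\mathsf T}M\|\le\|MF^2\|\le\|MN\|_2+\|M\|\|N'\|\le2\sqrt\gamma\,n^{3/2}+O(n).$$
Now let $\gamma\to0$ sufficiently slowly. ∎

## 4. Flexible pairs avoid linear subhypergraphs

**Proposition 4.1.** Let $H$ be $BC_5$-free with maximum degree $O(\sqrt n)$, and let $L\subseteq H$ be linear. Then
$$\sum_w\varphi(w)\,d_L(w)=o(n^2).$$

*Proof.* Suppose that the sum is $\Omega(n^2)$ along a subsequence.

**Set-up.** If $(w,u)$ is flexible with witness $(z,z')$, then at most three edges of $L$ through $w$ meet $\{u,z,z'\}$. Colour $V$ at random, and let $L^*$ consist of all edges of $L$ coloured $W,B,C$. The expectation of $\sum_{w\in W} d_A(w)d_{L^*}(w)$ is at least $5^{-6}\sum_w\varphi(w)(d_L(w)-3)$. Since $\varphi(w)=O(\sqrt n)$, we can fix a colouring with
$$\sum_{e\in L^*}d_A(w_e)=\Omega(n^2).$$

Regard $A$ as a 0–1 matrix supported on $U\times W$. The graph $A$ is $C_4$-free, so Lemma 3.1 applies with $D=A$ and with $N'$ the diagonal of $F^2$. Put $A_0=EA$. As $A$ consists of the columns of $F$ indexed by $W$,
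$$\|A_0\|_2=O(\sqrt n),\qquad\|A-A_0\|=o(\sqrt n).$$

The matrices $A_0$ and $A$ have the same column sums, so
$$\sum_{e\in L^*}\sum_{u\in V}\sqrt nA_0(u,w_e)=\Omega(n^{5/2}).$$
Truncating the entries of $\sqrt nA_0$ at height $M$ reduces this sum by at most $O(\sqrt n)\cdot n\|A_0\|_2^2/M=O(n^{5/2}/M)$. Choose a large constant $M\ge1$ for which the sum remains $\Omega(n^{5/2})$.

Since $|L^*|=O(n^{3/2})$ and each truncated column has sum at most $Mn$, there are $\Omega(n^{3/2})$ edges $e$ for which the truncated column $w_e$ has sum $\Omega(n)$. Keep only these edges in $L^*$. Scaling the columns down, we obtain a constant $\varepsilon>0$ and a matrix $K$ such that
$$|L^*|=\Omega(n^{3/2}),\qquad 0\le K\le\min(1,\sqrt nA_0),\qquad\sum_{u\in V}K(u,w_e)=\varepsilon n\quad(e\in L^*).$$
Here and below, inequalities between matrices are entrywise.

Let $P,Q,R$ be the 0–1 matrices of $\partial L^*$ on $W\times B$, $B\times C$ and $W\times C$ respectively. Put
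$$X=AP,\qquad Y=AR,\qquad X_0=EX,\qquad Y_0=EY.$$
By Lemma 2.2(a), these four matrices have entries in $[0,1]$. By linearity, $\sum_{e:\,b_e=b}K(u,w_e)\le\sqrt nX_0(u,b)$. Hence, for every $\tau>0$,
$$\sum_{(u,e):\ X_0(u,b_e)<\tau}K(u,w_e)\le\tau n^{5/2}. \tag{3}$$
The same holds with $Y_0(u,c_e)$ in place of $X_0(u,b_e)$.

**Step 1: $\operatorname{tr}(XQY^{\mathsf T})=O(n^2)$.** This trace counts closed walks $u,w,b,c,w'$ with $uw,uw'\in A$ and $wb,bc,cw'\in\partial L^*$.

Suppose $w\ne w'$. The edges of $L^*$ containing $wb$, $bc$ and $cw'$ cannot all be distinct, since we would have a Berge 5-cycle. So $wbc$ or $w'bc$ is in $L^*$. Then $Y(u,c)\ge2$ or $X(u,b)\ge2$, which is impossible.

Thus $w=w'$. By Lemma 2.2(c), the number of walks is at most $5|L^*|\cdot O(\sqrt n)=O(n^2)$.

**Step 2: $\operatorname{tr}(X_0QY_0^{\mathsf T})=\Omega(n^{5/2})$.** By (3) and $K\le1$,
$$\operatorname{tr}(X_0QY_0^{\mathsf T})=\sum_{u,e}X_0(u,b_e)Y_0(u,c_e)\ge\tau^2\big(\varepsilon n|L^*|-2\tau n^{5/2}\big).$$
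Take $\tau$ to be a small constant.

The next two steps show that the traces in Steps 1 and 2 differ by $o(n^{5/2})$. Define
$$k(e,e')=\frac1n\sum_{u\in V}K(u,w_e)K(u,w_{e'})\in[0,1].$$

**Step 3: the sum of $k(e,e')$ over rich hinges is $o(n^2)$.** Let $\Lambda(b,w')$ be the number of rich hinges with $(b_e,w_{e'})=(b,w')$. Then $\Lambda\le QR^{\mathsf T}$, and $\Lambda\le1$ by Lemma 2.2(b). By (1) and Step 1,
$$\operatorname{tr}(X_0\Lambda A_0^{\mathsf T})=\operatorname{tr}(X\Lambda A_0^{\mathsf T})\le\operatorname{tr}(XQY^{\mathsf T})+\|A-A_0\|\|X\|_2\|\Lambda\|_2=o(n^{5/2}).$$

Consider the sum of $K(u,w_e)K(u,w_{e'})$ over all $u$ and all rich hinges $(e,e')$. Each $e$ lies in $O(\sqrt n)$ hinges. So, by (3), the terms with $X_0(u,b_e)<\tau$ contribute $O(\tau n^3)$. Every other term is at most $\tau^{-1}X_0(u,b_e)\sqrt nA_0(u,w_{e'})$. Therefore
$$n\sum_{\text{rich}}k(e,e')\le O(\tau n^3)+\tau^{-1}\sqrt n\,\operatorname{tr}(X_0\Lambda A_0^{\mathsf T}).$$
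Letting $\tau\to0$ slowly proves the claim.

**Step 4: $\|(X-X_0)Q\|_2=o(n^{3/2})$.** Let $\Xi(b,b')$ be the sum of $k(e,e')$ over the poor hinges with $(b_e,b_{e'})=(b,b')$. By Lemma 2.2(b), $0\le\Xi\le2$. For $f\in[-1,1]^V$, Cauchy–Schwarz gives
$$\begin{aligned}\varepsilon^2\|Q^{\mathsf T}f\|^2&=\sum_{c\in C}\Big(\frac1n\sum_u\sum_{e\ni c}K(u,w_e)f(b_e)\Big)^2\\&\le\sum_{c\in C}\frac1n\sum_u\Big(\sum_{e\ni c}K(u,w_e)f(b_e)\Big)^2\\&=\sum_{e,e':\,c_e=c_{e'}}k(e,e')f(b_e)f(b_{e'})\ \le\ f^{\mathsf T}\Xi f+o(n^2).\end{aligned}$$
The error term accounts for the rich hinges and the $O(n^{3/2})$ terms with $e=e'$. It is uniform in $f$.

The matrix $X_1=X-X_0=(A-A_0)P$ has entries in $[-1,1]$ and satisfies $\|X_1\|=o(n)$. Summing the last inequality over its rows and using (1),
$$\varepsilon^2\|X_1Q\|_2^2\le\operatorname{tr}(X_1\Xi X_1^{\mathsf T})+o(n^3)\le\|X_1\|\|\Xi\|_2\|X_1\|_2+o(n^3)=o(n^3).$$

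**Conclusion.** Since $E$ is an orthogonal projection, Steps 1 and 4 give
$$\operatorname{tr}(X_0QY_0^{\mathsf T})=\operatorname{tr}(X_0QY^{\mathsf T})\le\operatorname{tr}(XQY^{\mathsf T})+\|X_1Q\|_2\|Y\|_2=o(n^{5/2}).$$
This contradicts Step 2. ∎

## 5. Proof of Theorem 1.3

We may assume that $H$ has maximum degree $O(\sqrt n)$.

**Separating the vertices.** Let $s(w)$ and $f(w)$ be the numbers of single and non-single edges containing $w$. Lemma 2.1 and Proposition 4.1 give $\sum_w s(w)f(w)=o(n^2)$. By Cauchy–Schwarz, $\sum_w\min(s(w),f(w))=o(n^{3/2})$.

At each vertex, delete the smaller of these two families of edges. The remaining single edges form a linear 3-graph, which is vertex-disjoint from the family $H'$ of remaining non-single edges. It remains to turn $H'$ into a book system.

**Choosing the spines.** Let $L$ be a maximal linear subfamily of $H'$. By Lemma 2.1 and Proposition 4.1,
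$$\sum_w d_L(w)^2\le3\sum_w\varphi(w)d_L(w)=o(n^2),$$
so $|L|=o(n^{3/2})$. By maximality, every edge of $H'$ contains a pair of $\partial L$.

Let $S$ be the graph of those pairs of $\partial L$ that have codegree at least 5 in $H$. Then $|S|=o(n^{3/2})$. Delete the at most $12|L|$ edges of $H'$ that contain no pair of $S$. Edges of $H$ can be assigned greedily to pairs of $S$, so:

> $(\ast)$ There is no 5-cycle in $\partial H$ whose pairs outside $S$ can be assigned distinct edges of $H$ containing them.

We now make four rounds of deletions from $H'$, removing at most $10|S|$ edges in total.

*Round 1.* For each $y$, delete all edges $yuv$ with $yu,yv\in S$. By $(\ast)$, the corresponding pairs $uv$ form a graph on $N_S(y)$ with no path of three edges. So there are at most $d_S(y)$ of them. Every remaining edge contains exactly one pair of $S$, which we take as its spine.

*Round 2.* Call $v$ *bad* for $yy'\in S$ if $vy$ and $vy'$ are sides of two different edges $e=vyw$ and $e'=vy'w'$.

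Each pair $yy'$ has at most three bad vertices. To see this, take $v,e,e'$ as above. By symmetry we may assume $w\ne y'$. Suppose $u\notin\{v,w,w'\}$ is also bad, and consider the cycle $y,w,v,y',u$. One of $yw,wv$ is in $S$. The other four pairs can be assigned $e$, $e'$ and the two edges that make $u$ bad. This contradicts $(\ast)$.

Delete $vyy'$, if present, whenever $v$ is bad for $yy'$. Now (B1) holds: if a side of an edge lay in a second edge, the tip of the first edge would have been bad for its spine.

*Round 3.* Whenever $v$ is still bad for $yy'$, delete the unique edge with side $vy$.

*Round 4.* For each $y$, delete all edges having a side inside $N_S(y)$. Choosing one such side from each of them gives, by $(\ast)$, a graph with no path of three edges. So at most $d_S(y)$ edges are deleted for this $y$.

**Checking the axioms.** We already have (B1), and (B3) follows from $(\ast)$. For (B2), consider a triangle of the shadow that contains a side. By Round 4 it has at least two sides. If it has exactly two, then by Round 3 it is an edge.

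Finally, suppose $ab,bc,ca$ are all sides, of edges $abz_1,bcz_2,caz_3$. Then $z_1,z_2,z_3\notin\{a,b,c\}$. If $z_1\ne z_2$, the cycle $a,z_1,b,z_2,c$ violates $(\ast)$. So, by symmetry, $z_1=z_2=z_3=z$. Then $az$ and $bz$ each lie in two edges, although one of them is a side of $abz$. This contradicts (B1). ∎

## 6. Bipartite book systems

Let $\mathcal B$ be a book system. Write $F$ for the graph of its sides and also for the adjacency matrix of this graph. Orient each side away from the tip of its edge, and let $D$ be the adjacency matrix of this orientation. Then $F=D+D^{\mathsf T}$, and $F$ has $2|\mathcal B|$ edges. A *tip of a spine* is the tip of any edge with that spine.

**Lemma 6.1.**

(a) $F$ has no cycle of length 3 or 5.

(b) If $uv$ is a spine, then the common $F$-neighbours of $u$ and $v$ are exactly its tips. Any other two distinct vertices $u,v$ have at most two common $F$-neighbours. If they have two, then $u\to z\leftarrow v$ for both common neighbours $z$.

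(c) Let $yy'$ be a spine, let $v\notin\{y,y'\}$, and suppose neither $vy$ nor $vy'$ is a spine. If $y,z,v$ and $y',z',v$ are paths in $F$, then $z=z'$.

*Proof.* We first show:

> $(\dagger)$ If a 4-cycle $u,v,a,b$ of $\partial\mathcal B$ contains the side $uv$, then the edge containing $uv$ is $uva$ or $uvb$.

Otherwise this edge is $uvw$ with $w\notin\{a,b\}$, and $u,w,v,a,b$ is a 5-cycle. By (B3), this cycle contains both sides of some edge. By (B1), that edge is $vab$ or $abu$. Then $uvb$ or $uva$ is a triangle of the shadow, contradicting (B1) and (B2).

(a) Triangles are excluded by (B1) and (B2). By (B3), a 5-cycle of $F$ has the form $y,x,y',a,b$ with $yy'$ a spine. Apply $(\dagger)$ to the side $ab$ of the cycle $y,y',a,b$. By symmetry we may assume that $aby$ is an edge, so $ay$ is a spine. By (B2), $ayy'$ is then an edge containing two spines, contradicting (B1).

(b) The first assertion follows from (B2). Suppose $uv$ is not a spine, and let $z,z'$ be two common neighbours. Then $uzv$ is not an edge, so by $(\dagger)$ the edge containing $uz$ is $uzz'$. Its tip is $u$, and $z'$ is determined by $u$ and $z$. Likewise $v$ is a tip of $zz'$.

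(c) Suppose $z\ne z'$. Then $y,z,v,z',y'$ is a 5-cycle, and (B3) forces $zz'$ to be a spine. By $(\dagger)$ applied to $y,z,z',y'$, either $yzy'$ or $yzz'$ is an edge. In the first case, the side $zy'$ also lies in the triangle $zy'z'$. In the second, the side $yz'$ also lies in the triangle $yz'y'$. Both contradict (B1) and (B2). ∎

Let $N'$ be the part of $F^2$ supported on the diagonal and the spines, and let $N=F^2-N'$. Part (b) gives
$$0\le N\le2,\qquad\sum_vN'(u,v)\le2d_F(u),\qquad\big(F^2-\tfrac12DD^{\mathsf T}\big)(u,v)\le1+N'(u,v). \tag{4}$$
We call $\mathcal B$ *bipartite* if $F$ is bipartite.

**Proposition 6.2.** A bipartite book system $\mathcal B$ on $n$ vertices has at most $(\kappa+o(1))n^{3/2}$ edges. If it has $(\kappa-o(1))n^{3/2}$ edges, it can be made a doubled $C_4$-free graph by deleting $o(n^{3/2})$ edges.

*Proof.* Let $V=X\cup Y$ be a bipartition of $F$. Every spine lies inside $X$ or inside $Y$.

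**Step 1: weights on the spines.** For weights $\theta_\alpha\ge0$ on the spines, put $m_v=\sum_{\alpha\ni v}\theta_\alpha$ and $m(T)=\sum_{v\in T}m_v$. Choose the weights to minimise
$$\frac23\sum_vm_v^2-\frac13\sum_\alpha\theta_\alpha^2-2\sum_\alpha\theta_\alpha.$$
The minimum exists because $\sum m_v^2\ge2\sum\theta_\alpha^2$. For a spine $\alpha=yy'$, define
$$\ell_\alpha=\tfrac43(m_y+m_{y'})-\tfrac23\theta_\alpha.$$
The partial derivative with respect to $\theta_\alpha$ is $\ell_\alpha-2$. So $\ell_\alpha\ge2$, with equality if $\theta_\alpha>0$. If $m_y\ge m_{y'}$, then $\theta_\alpha\le m_{y'}$ gives
$$\ell_\alpha\ge\tfrac23(2m_y+m_{y'})\ge m_y+m_{y'}. \tag{5}$$
In particular, $m_v\le3/2$ for every $v$. Also
$$\sum_{v\in X}m_v^2=\sum_{\alpha=yy'\subseteq X}\theta_\alpha(m_y+m_{y'})\le m(X), \tag{6}$$
so $m(X)\le|X|$ by Cauchy–Schwarz. Similarly $m(Y)\le|Y|$.

**Step 2: counting 2-paths from a spine.** For a spine $\alpha=yy'$, let $c_\alpha$ be the indicator function of its set of tips, and put
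$$j_\alpha(z)=D(z,y)+D(z,y')-2c_\alpha(z)\ge0,\qquad p_\alpha(z)=D(y,z)+D(y',z).$$
Define
$$\Psi(\alpha,v)=\sum_z\Big[\big(c_\alpha(z)+j_\alpha(z)\big)F(z,v)+p_\alpha(z)\big(D(z,v)+\tfrac12D(v,z)\big)\Big].$$
This is a weighted count of the 2-walks in $F$ from $\{y,y'\}$ to $v$. A walk has weight $1/2$ if its middle vertex is a tip of $\alpha$, or if both its arcs point to the middle vertex. All other walks have weight 1.

We claim that $\Psi(\alpha,v)\le1$ if $v\notin\alpha$ and neither $vy$ nor $vy'$ is a spine. If there are walks from both $y$ and $y'$, then by Lemma 6.1(b,c) there are exactly two, through the same tip of $\alpha$. If all walks start at the same vertex, the claim follows from Lemma 6.1(b).

There are $O(d_F(y)+d_F(y'))$ other vertices $v$. By (4), the sum of $\Psi(\alpha,v)$ over them is also $O(d_F(y)+d_F(y'))$. Since the $m_v$ are bounded and $|\mathcal B|=O(n^{3/2})$ by Lemma 2.3,
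$$2\sum_{\alpha\subseteq X}\sum_{v\in X}\theta_\alpha m_v\Psi(\alpha,v)\le m(X)^2+O(n^{3/2}). \tag{7}$$

Define the nonnegative functions $c=\sum\theta_\alpha c_\alpha$, $j=\sum\theta_\alpha j_\alpha$ and $p=\sum\theta_\alpha p_\alpha$. Then
$$\sum_vm_vD(z,v)=2c(z)+j(z),\qquad\sum_vm_vD(v,z)=p(z).$$
So the left side of (7) is the sum over $z\in Y$ of
$$2(c+j)(2c+j+p)+2p\big(2c+j+\tfrac12p\big)=4c^2+6cj+2j^2+6cp+4jp+p^2.$$
Comparing coefficients, this is at least $G^2$, where $G=2c+\frac43j+p$. Hence
$$\sum_{z\in Y}G(z)^2\le m(X)^2+O(n^{3/2}). \tag{8}$$
The same holds with $X$ and $Y$ interchanged.

**Step 3: a test function.** Define the convex decreasing function
$$\omega(t)=\begin{cases}1-t/2,&0\le t\le1,\\ 1/(2t),&t\ge1.\end{cases}$$
Put $\Sigma=\sum_z\omega(m_z)G(z)$. Since $G=\frac43(2c+j)-\frac23c+p$, we can write $\Sigma$ as a sum over the edges of $\mathcal B$. The edge with tip $x$ and spine $\alpha=yy'$ contributes
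$$\omega(m_x)\ell_\alpha+m_x\big(\omega(m_y)+\omega(m_{y'})\big). \tag{9}$$

By (5) and the properties of $\omega$, we have $\omega(m_y)+\omega(m_{y'})\ge2\omega(\ell_\alpha/2)=2/\ell_\alpha$. So (9) is at least $\omega(m_x)\ell_\alpha+2m_x/\ell_\alpha$. For $m_x\ge1$, this is at least 2 by AM–GM. For $0\le m_x\le1$, it is affine in $m_x$ and at least 2 at both endpoints. Thus every edge contributes at least 2, and
$$2|\mathcal B|\le\Sigma. \tag{10}$$

Next we show that
$$\sum_{v\in X}\omega(m_v)^2\le|X|-\tfrac34m(X), \tag{11}$$
and likewise for $Y$. For $t>0$ put $\psi(t)=(\omega(t)^2+\frac34t-1)/t$. Then
$$\psi(t)=\frac{t-1}4\quad(t\le1),\qquad\psi(t)=\frac{(t-1)(3t^2-t-1)}{4t^3}\le\frac{t-1}2\quad(t\ge1).$$
The last inequality holds because $2t^3-3t^2+t+1=t(t-1)(2t-1)+1>0$.

The left side of (11) minus the right side equals
$$\sum_{\alpha=yy'\subseteq X,\ \theta_\alpha>0}\theta_\alpha\big(\psi(m_y)+\psi(m_{y'})\big).$$
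Consider a term, with $m_y\ge m_{y'}$. By (5), $2m_y+m_{y'}\le3$. If $m_y\le1$, both values of $\psi$ are nonpositive. Otherwise $m_{y'}<1$, and their sum is at most $(2m_y+m_{y'}-3)/4\le0$. This proves (11).

**Step 4: optimisation.** Put $a=|X|/n$, $b=|Y|/n$, $\mu=m(X)/n$ and $\nu=m(Y)/n$. Then $a+b=1$, $\mu\le a$ and $\nu\le b$. By (8), (11) and Cauchy–Schwarz,
$$\Sigma/n^{3/2}\le\mu\sqrt{b-\tfrac34\nu}+\nu\sqrt{a-\tfrac34\mu}+o(1).$$
Applying Cauchy–Schwarz again,
$$\begin{aligned}\Sigma^2/n^3&\le(\mu+\nu)\big(\mu b+\nu a-\tfrac32\mu\nu\big)+o(1)\\&=4\cdot\frac{\mu+\nu}2\Big[\Big(a-\frac\mu2\Big)\Big(b-\frac\nu2\Big)-(a-\mu)(b-\nu)\Big]+o(1)\\&\le\frac4{27}+o(1).\end{aligned} \tag{12}$$
The last step is AM–GM for the nonnegative numbers $\frac{\mu+\nu}2$, $a-\frac\mu2$, $b-\frac\nu2$, whose sum is 1. Together with (10), this gives $|\mathcal B|\le(\kappa+o(1))n^{3/2}$.

**Step 5: near equality.** Suppose $|\mathcal B|=(\kappa-o(1))n^{3/2}$. By (10) and (12), the three numbers above are each $1/3+o(1)$, and $(a-\mu)(b-\nu)=o(1)$. By symmetry we may assume $a-\mu=o(1)$. Then $\mu=2/3+o(1)$ and $\nu=o(1)$.

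By (6), $\sum_{v\in X}(m_v-1)^2\le|X|-m(X)=o(n)$. So, outside a set of $o(n)$ vertices, $m_v=1+o(1)$ on $X$ and $m_v=o(1)$ on $Y$, uniformly. Delete the edges meeting this set. By Lemma 2.3 there are $o(n^{3/2})$ of them.

Since $\ell_\alpha\ge2$, every remaining spine lies in $X$. A remaining edge whose spine has $\theta_\alpha\le2/3$ contributes at least $20/9-o(1)$ in (9). As $\Sigma=2|\mathcal B|+o(n^{3/2})$, there are $o(n^{3/2})$ such edges. Delete them too.

The remaining spines have weight above $2/3$, and their ends have $m_v=1+o(1)$. They therefore form a matching. By Lemma 6.1(b) for the remaining system, the incidence graph between tips and spines is $C_4$-free. So the remaining system is a doubled $C_4$-free graph. ∎

## 7. Reduction to the bipartite case

A graph has no closed walk of length 5 exactly when it has no cycle of length 3 or 5.

**Lemma 7.1.** Let $\Gamma$ be a graph on $t$ vertices with no closed 5-walk, minimum degree $\delta\ge0.08t$, and at least $0.22t^2$ edges. Then $\Gamma$ is bipartite.

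*Proof.* By Cauchy–Schwarz, some edge $xy$ has $d(x)+d(y)\ge4e(\Gamma)/t\ge0.88t$. Since $N(x)$ and $N(y)$ are disjoint, the set $Z$ of vertices outside $N(x)\cup N(y)$ has size at most $0.12t$.

Let $X$ be the set of vertices with a neighbour in $N(x)$, and let $Y$ be the set of vertices with a neighbour in $N(y)$. As there is no closed 5-walk, $X$ and $Y$ are disjoint independent sets. They contain $N(y)$ and $N(x)$ respectively.

Let $R$ be the set of remaining vertices, and put $r=|R|$. The vertices of $R$ and all their neighbours lie in $Z$. Adjacent vertices have disjoint neighbourhoods and $2\delta>|Z|$, so $R$ is independent.

If no vertex of $R$ has neighbours in both $X$ and $Y$, then $\Gamma$ is bipartite. Suppose that $v\in R$ has neighbours in both. Then $r\le|Z|-\delta\le0.04t$.

Let $X'\subseteq X$ and $Y'\subseteq Y$ consist of the vertices that have a neighbour in $N(v)$. Both sets have size at least $\delta-r$, both are disjoint from $N(v)$, and there is no edge between them. Choose $P\subseteq N(v)\cap X$ and $Q\subseteq N(v)\cap Y$, of sizes $p$ and $q$, with $p+q=\delta-r$.

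The sets $P\times(Y\setminus Y')$, $(X\setminus X')\times Q$ and $X'\times Y'$ contain no edges. The first two intersect in $P\times Q$, and the third is disjoint from both. Hence
$$e(X,Y)\le(|X|-p)(|Y|-q)+p|Y'|+q|X'|-|X'||Y'|.$$
Since $p+q\le\min(|X'|,|Y'|)$, the last three terms have nonpositive sum. So $e(X,Y)\le(t-\delta)^2/4$, and
$$e(\Gamma)\le(t-\delta)^2/4+r|Z|\le(0.2116+0.0048)t^2<0.22t^2,$$
a contradiction. ∎

Put $\lambda=0.192$. Then $\lambda<\kappa$, $\ \frac94\lambda^2>0.08$ and $6\lambda^2>0.22$.

**Proposition 7.2.** Let $\mathcal B$ be a book system on $n$ vertices with $|\mathcal B|\ge0.1923\,n^{3/2}$. Then $\mathcal B$ has a bipartite subsystem $\mathcal B'$ on some $t\le n$ vertices with
$$|\mathcal B'|-\lambda t^{3/2}\ge|\mathcal B|-\lambda n^{3/2}-o(n^{3/2}).$$

*Proof.* By the remark after Lemma 2.3, we may assume that the maximum degree is $O(\sqrt n)$ and that $|\mathcal B|\ge0.1922\,n^{3/2}$. By (4), Lemma 3.1 applies to $D$. Let $E$ be the resulting projection, and put $D_0=EDE$ and $F_0=EFE$. A *block* is a product $T\times T'$ of two parts.

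**Step 1: removing closed 5-walks.** By Lemma 6.1(a), $\operatorname{tr}F^5=0$. Also $\operatorname{tr}F_0^5=\operatorname{tr}\big((EF)^5\big)$, so telescoping gives
$$\operatorname{tr}F^5-\operatorname{tr}F_0^5=\sum_{i=0}^4\operatorname{tr}\big((I-E)F\cdot F^{4-i}(EF)^i\big).$$
Each of $F^2$, $F\cdot EF$ and $(EF)^2$ has Frobenius norm $O(n)$, by (4) and Lemma 3.1. Hence (1) gives $\operatorname{tr}F_0^5=o(n^{5/2})$.

Let $\Gamma_0=\{(u,v):F_0(u,v)\ge\tau/\sqrt n\}$, where $\tau\to0$ sufficiently slowly. This symmetric relation is a union of blocks and has $o(n^5)$ closed 5-walks.

Form a graph on $V\times\mathbb Z_5$ by joining $(u,i)$ to $(v,i+1)$ whenever $(u,v)\in\Gamma_0$. Its 5-cycles correspond to the closed 5-walks of $\Gamma_0$. The removal lemma therefore gives a symmetric set $\mathcal R$ of $o(n^2)$ pairs that meets every closed 5-walk of $\Gamma_0$.

Obtain $\Gamma_1$ from $\Gamma_0$ by removing every block at least a fifth of which lies in $\mathcal R$. This removes $o(n^2)$ pairs. The relation $\Gamma_1$ has no closed 5-walk. Otherwise we could replace each vertex of the walk by an independent random vertex of its part, and avoid $\mathcal R$ with positive probability.

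The matrices $F$ and $F_0$ have the same sum on every block. So the number of sides outside $\Gamma_1$ is at most $\tau n^{3/2}+\|F_0\|_2\cdot o(n)=o(n^{3/2})$. Delete the edges containing these sides. The matrices $D,F,D_0,F_0$ continue to refer to the system before this deletion.

**Step 2: bounding the rows.** For a nonnegative matrix $M$, define
$$q_M(v)=\sum_z\Big(M(z,v)^2+2M(z,v)M(v,z)+\tfrac12M(v,z)^2\Big).$$
This is increasing in the entries of $M$. Write $M_v$ for row $v$ of $M$. For $v$ in a part $T$, averaging the last inequality of (4) over $T\times T$ gives
$$\|(EF)_v\|^2-\tfrac12\|(ED)_v\|^2\le1+O(\sqrt n/|T|).$$
We have $\|(F_0)_v\|\le\|(EF)_v\|$ and $\|(ED)_v\|^2=\|(D_0)_v\|^2+\|(ED(I-E))_v\|^2$. Therefore
$$q_{D_0}(v)=\|(F_0)_v\|^2-\tfrac12\|(D_0)_v\|^2\le1+O(\sqrt n/|T|)+\tfrac12\|(ED(I-E))_v\|^2.$$
The error terms are constant on each part, and by Lemma 3.1 they sum to $o(n)$ over all $v$.

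We can thus discard parts of total size $o(n)$, and the $o(n^{3/2})$ edges meeting them, so that $q_{D_0}(v)\le1+o(1)$ uniformly on the retained parts. Call the remaining system $\mathcal B_1$.

**Step 3: a dense subsystem.** Choose a union $V'$ of retained parts that maximises $|\mathcal B_1[V']|-\lambda|V'|^{3/2}$. Put $\mathcal B'=\mathcal B_1[V']$ and $t=|V'|$. The inequality in the proposition holds by this choice. It implies $|\mathcal B'|\ge\lambda t^{3/2}$ and $|\mathcal B'|=\Omega(n^{3/2})$, so $t=\Omega(n)$. It remains to prove that $\mathcal B'$ is bipartite.

Let $D'$ be the matrix of the oriented sides of $\mathcal B'$. Put $D_1=ED'E\le D_0$ and $F_1=D_1+D_1^{\mathsf T}$. Let $\Gamma$ be the support of $F_1$. Since $\Gamma\subseteq\Gamma_1$, it is a loopless graph on $V'$ with no closed 5-walk. It contains every side of $\mathcal B'$.

By the maximality of $V'$, the number of edges of $\mathcal B'$ meeting a part $T\subseteq V'$ is at least
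$$\lambda\big(t^{3/2}-(t-|T|)^{3/2}\big)=\big(\tfrac32\lambda-o(1)\big)\sqrt t\,|T|.$$
Here we used $|T|=o(n)$. For $v\in T$, the average degree in $\mathcal B'$ of the vertices of $T$ equals
$$\sum_z\big(D_1(z,v)+\tfrac12D_1(v,z)\big).$$
By Cauchy–Schwarz, this is at most $\sqrt{d_\Gamma(v)\,q_{D_1}(v)}$. Hence, for large $n$,
$$d_\Gamma(v)\ge\big(\tfrac94\lambda^2-o(1)\big)t\ge0.08t.$$

Next,
$$(1+o(1))t\ge\sum_{v\in V'}q_{D_1}(v)=\tfrac32\|D_1\|_2^2+2\operatorname{tr}(D_1^2)\ge\tfrac34\|F_1\|_2^2.$$
The entries of $F_1$ sum to $4|\mathcal B'|$, and exactly $2e(\Gamma)$ of them are nonzero. So, for large $n$,
$$e(\Gamma)\ge\frac{8|\mathcal B'|^2}{\|F_1\|_2^2}\ge(6\lambda^2-o(1))t^2\ge0.22t^2.$$
By Lemma 7.1, $\Gamma$ is bipartite. Hence so is $\mathcal B'$. ∎

**Corollary 7.3.** Both assertions of Proposition 6.2 hold for every book system.

*Proof.* We may assume $|\mathcal B|\ge0.1923\,n^{3/2}$, since $0.1923<\kappa$. Propositions 7.2 and 6.2 give
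$$|\mathcal B|\le\lambda n^{3/2}+(\kappa-\lambda)t^{3/2}+o(n^{3/2})\le(\kappa+o(1))n^{3/2}.$$
If $|\mathcal B|=(\kappa-o(1))n^{3/2}$, then $t=(1-o(1))n$, and hence $|\mathcal B'|=|\mathcal B|-o(n^{3/2})$. Now apply the second assertion of Proposition 6.2 to $\mathcal B'$. ∎

## 8. Proof of Theorems 1.1 and 1.2

The lower bound in Theorem 1.1 is the construction of Bollobás and Győri [1].

Let $H$ be a $BC_5$-free 3-graph on $n$ vertices. By Theorem 1.3, after deleting $o(n^{3/2})$ edges it consists of a linear 3-graph on $n_1$ vertices and a book system on $n_2$ vertices, where $n_1+n_2\le n$. The linear case [5] and Corollary 7.3 give
$$|H|\le\kappa\big(n_1^{3/2}+n_2^{3/2}\big)+o(n^{3/2})\le(\kappa+o(1))n^{3/2}.$$
This proves Theorem 1.1.

If $|H|=(\kappa-o(1))n^{3/2}$, the same inequality forces $\min(n_1,n_2)=o(n)$. The part with fewer vertices then has $o(n^{3/2})$ edges, which we delete. What remains is either linear or a book system with $(\kappa-o(1))n^{3/2}$ edges. In the second case, Corollary 7.3 makes it a doubled $C_4$-free graph after $o(n^{3/2})$ further deletions. This proves Theorem 1.2. ∎
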